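# Sharp local asymptotics for critical Fortuin–Kasteleyn planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Sun proved that, for $0<q<4$, a hamburger–cheeseburger word of length $2n$ reduces to the empty word with probability $n^{-1-2\mu+o(1)}$. We find the exact asymptotics of this probability, with closed-form constants, for every $q>0$. For $0<q<4$ we also prove a local limit theorem for reduced words with no orders. It has an explicit amplitude and is uniform in the endpoint, up to and including the sides and the corner of the quadrant.

## 1. Introduction

### The model

Fix $p\in(0,1)$ and put $\sqrt q=2p/(1-p)$. Consider a word with i.i.d. letters $\mathsf h,\mathsf c$ (burgers) and $\mathsf H,\mathsf C,\mathsf F$ (orders), of probabilities $\frac14,\frac14,\frac{1-p}4,\frac{1-p}4,\frac p2$. An order $\mathsf H$ (resp. $\mathsf C$) is matched with the most recent available $\mathsf h$ (resp. $\mathsf c$). An order $\mathsf F$ is matched with the most recent available burger of either type. The unmatched letters form the *reduced word*.

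Let $P_n(h,c)$ be the probability that a word of length $n$ reduces to $h$ letters $\mathsf h$, $c$ letters $\mathsf c$ and no orders. It vanishes unless $n\equiv h+c \pmod 2$. Put $e_n=P_{2n}(0,0)$. By Sheffield's bijection [S], $(8(2+\sqrt q))^ne_n$ is the partition function of rooted critical FK maps with $n$ edges and weight $q^{(\#\mathrm{loops}-1)/2}$.

Define $\theta\in[0,\frac12)\cup i(0,\infty)$ by $2\cos\pi\theta=\sqrt q$, so that $\tan^2(\pi\theta/2)=1-2p$. For $q<4$ put
$$\beta=1-\theta,\qquad \mu=\frac1{2\beta},\qquad \gamma=2\mu-1=\frac\theta\beta\in(0,1),\qquad \alpha=\frac{\pi\beta}2 .$$
Then $\tan\alpha=(1-2p)^{-1/2}$.

### Previous results

For $q<4$, Gwynne, Mao and Sun [GMS] proved that $\sum_{h,c}P_n(h,c)=\psi_0(n)n^{-\mu}$ with an unidentified slowly varying function $\psi_0$. Gwynne and Sun [GS2] proved
$$e_n=n^{-1-2\mu+o(1)},\qquad\quad P_n(h,c)\asymp\psi_0(n)\,n^{-1-\mu}\quad\text{for }h,c\asymp\sqrt n\text{ of the right parity}.\tag{1.1}$$
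They also obtained scaling limits of the conditioned walk [GS2, GS3].

A remark of Borot, recorded in [GS2, §1.4], outlines how the analysis of the $O(n)$ model [GK, BBG] should replace $n^{o(1)}$ by an unspecified constant. Borot, Bouttier and Duplantier [BBD] obtained large-volume asymptotics for related loop models with loop weight in $(0,2)$.

More recently, Berestycki and Da Silva [BDS] (for $q<4$) and Da Silva, Hu, Powell and Wong [DHPW] (for $q=4$) computed the critical partition function with given boundary length. Their formulas sum over the volume, so they do not give $e_n$ or $P_n(h,c)$. For $q>4$, Feng [F] identified the infinite-volume scaling limit.

### New results

**Theorem 1.** As $n\to\infty$, the following hold.

(a) If $0<q<4$, then
$$e_n=\frac{8(1-2p)(\theta/2)^{2\gamma}}{p\,\gamma\,\Gamma(-2\mu)}\;n^{-1-2\mu}\,\bigl(1+O(n^{-\gamma})\bigr).$$
Moreover, $n^{1+2\mu}e_n$ has a complete asymptotic expansion in the powers $n^{-j-k\gamma}$, $j,k\ge0$.

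(b) If $q=4$, then
$$e_n\sim\frac{4\pi^2}{n^2\log^2n}.$$

(c) If $q>4$ and $z_*\in(0,1)$ solves $z_*+1/z_*=\sqrt q$, then
$$e_n=\frac{2p-1}{p\sqrt\pi}\prod_{j\ge1}\Bigl(\frac{1-z_*^j}{1+z_*^j}\Bigr)^4\;n^{-3/2}\,\bigl(1+O(n^{-1})\bigr).$$

Throughout, write $h'=h+1$, $c'=c+1$ and $m=h'+c'$. For $q<4$ define $r>0$ and $\psi\in(-\alpha,\alpha)$ by
$$re^{i\psi}=m+i(h-c)\tan\alpha .$$
Set
$$x_0(\sigma)=1-\frac{\sinh\theta\sigma-i\tan\alpha\,(\cosh\theta\sigma-1)}{\theta\sinh\sigma},\qquad \chi(\sigma)=\cosh\theta\sigma-i\tan\alpha\,\sinh\theta\sigma,$$
$$V(h,c)=\frac{32\beta\sqrt{1-2p}\,(\theta^2/2)^\gamma}{\pi\,\Gamma(-2\mu)}\;\mathrm{Re}\int_0^\infty\chi\,\Bigl[h'x_0^{h}\bigl(1-\bar x_0^{\,c'}\bigr)+c'x_0^{c}\bigl(1-\bar x_0^{\,h'}\bigr)\Bigr]d\sigma .$$

**Theorem 2.** Let $0<q<4$ and $L<\infty$. Then $V>0$, and as $n\to\infty$,
$$P_n(h,c)=(1+o(1))\,V(h,c)\,n^{-1-2\mu}\,e^{-r^2/(2n)}$$
uniformly over all $h,c\ge0$ with $h+c\le L\sqrt n$ and $h+c\equiv n\pmod 2$. Moreover, uniformly as $h+c\to\infty$,
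$$V(h,c)\sim V_\infty(h,c):=C_1r^{2\mu}\cos(2\mu\psi),\qquad C_1=\frac{32\mu\sqrt{1-2p}}{\pi}\Bigl(\frac\theta2\Bigr)^{\gamma}.$$

Theorem 2 sharpens both statements in (1.1) to asymptotic equalities. It also covers all intermediate and boundary endpoints. It is the analogue, for this non-Markovian walk, of the Denisov–Wachtel local theorem for walks in cones [DW].

**Corollary 3.** For $0<q<4$, the function $\psi_0(n)$ converges to $\pi^{-1}2^{\mu+3}(1-2p)\,\Gamma(\mu+1)\,(\theta/2)^\gamma$.

The proofs go through an exact formula. Put $G(t)=\sum_ne_nt^{2n}$, and set $z_*=1$ when $q\le4$.

**Theorem 4.** Let $q>0$ and $0<z<z_*$, and put $a_j=(z^j+z^{-j}+\sqrt q)^{-1}$. With all sums over $j\in\mathbb Z$, the first equation below defines $t\in(0,1)$, and the second holds:
$$\sqrt{1-t^2}=\frac{\sum(-1)^ja_j}{\sum a_j},\qquad\quad \frac p4\,t^4G(t)=t^2-(1-p)^2\,\frac{\sum j^2a_j}{(\sum a_j)^3}.$$

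The constants agree with the classical cases. At $q=1$, Theorem 1(a) gives $2\pi^{-1/2}n^{-5/2}$, as does Tutte's count of planar maps. As $p\to0$, the constants in Theorem 1(a) and Corollary 3 both tend to $4/\pi$, the value for simple random walk in the quadrant.

**Sources of the method.** The block decomposition in §2 is the reduced walk of [BLR], which was linked to the loop model in [BDS, DHPW]. Equation (2.3) is the $O(n)$ loop equation. Solving it by elliptic functions goes back to the physics literature [GK, EK], and the orders of magnitude in Theorem 1(b,c) are the ones expected there. We derive and solve the equation directly for all $q$, with no ansatz. Only Corollary 3 uses an earlier theorem about the model.

## 2. Reduction to one dimension

Give each word the weight (its probability)$\,\times\,t^{\text{length}}$, and let $E_{h,c}(t)=\sum_nP_n(h,c)t^n$. Matches inside a word are unchanged when letters are added on either side.

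The *blocks of type 1* are the following words, each with an associated step:

- $\mathsf h$, with step $-1$;
- $\mathsf H$, with step $+1$;
- $\mathsf c\,\mathsf w\,\mathsf F$, where $\mathsf w$ reduces to $\mathsf H^k$ with $k\ge0$, with step $k$.

Blocks of type 2 are obtained by exchanging the two kinds of burger. The blocks ending in $\mathsf F$ are exactly the words whose last letter is an $\mathsf F$ matched with the first letter. Hence a word with no unmatched $\mathsf F$ factors uniquely into blocks, by reading from the right.

No block is a proper suffix of another. So the blocks have total probability at most $1$, and those of each type have total probability at most $\frac12$.

Read the blocks from right to left, and let a block of type $i$ move coordinate $i$ by its step. Start from $(h,c)$, which amounts to appending $\mathsf H^h\mathsf C^c$ to the word. Every burger is matched if and only if the walk stays in $\mathbb Z_{\ge0}^2$, and then its position counts the unmatched orders. Thus $E_{h,c}$ is the total weight of quadrant paths from $(h,c)$ to $(0,0)$.

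Let $w_j(t)$ be the weight of sequences of $j$ type 1 blocks whose walk, started at $0$, first hits $-1$ at step $j$. Then $\sum_j2^jw_j(1)\le1$ and $|w_j(t)|\le|t|^jw_j(1)$ for $|t|\le1$. Also
$$w_1=\frac t4,\qquad w_2=\frac{pt^3}{32}\,G(t).\tag{2.1}$$
Define
$$W_t(\xi)=\sum_{j\ge1}\frac{w_j(t)}{(\frac12+\xi)^{j}},\qquad F_t(s)=e^{-s/2}\sum_{j\ge1}w_j(t)\frac{s^{j-1}}{(j-1)!}\quad(s>0).$$
Then $W_t$ is the Laplace transform of $F_t\in L^1\cap L^\infty$. It is holomorphic for $|1+2\xi|>|t|$, including at $\infty$. It satisfies $|W_t(\xi)|\le|1+2\xi|^{-1}$ for $\mathrm{Re}\,\xi\ge0$.

**Lemma 5.** Let $|t|<1$. For $\xi\in i\mathbb R$ put $x=W_t(\xi)$ and $y=W_t(-\xi)$. Then
$$t^2E_{h,c}(t)=16\int_0^\infty F_t^{*h'}(s)\,F_t^{*c'}(s)\,ds=\frac{16}{2\pi i}\int_{i\mathbb R}x^{h'}y^{c'}\,d\xi,\tag{2.2}$$
$$(\tfrac12+\xi)x+(\tfrac12-\xi)y=\frac t2+\frac{(1-p)t}4(x^2+y^2)+\frac{pt}2\,xy.\tag{2.3}$$

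*Proof.* Let $d_j(h)$ be the weight of nonnegative one-dimensional paths of $j$ steps from $h$ to $0$. The only negative step is $-1$. Decomposing a first passage from $h$ to $-1$ therefore gives
$$F_t^{*h'}(s)=\tfrac t4e^{-s/2}\sum_jd_j(h)s^j/j! .$$
A quadrant path is a shuffle of two such paths, so $E_{h,c}=\sum_{i,j}\binom{i+j}{i}d_i(h)d_j(c)$. This proves the first equality in (2.2). The second is Plancherel's formula.

Let $N(x,y)$ count quadrant paths from the origin by their endpoint. It converges for $|x|,|y|\le1$. Put $g(x)=N(x,0)=N(0,x)$. The step generating function of type 1 blocks is
$$\Phi(x)=\frac t{4x}+\frac{(1-p)t}4x+\frac{pt^2}8g(x).$$
Removing the last step gives
$$xy\bigl(1-\Phi(x)-\Phi(y)\bigr)N(x,y)=xy-\tfrac t4\bigl(xg(x)+yg(y)\bigr).$$
For $x=W_t(\xi)$, decomposing at the first step gives $x\Phi(x)=(\frac12+\xi)x$. Likewise $y\Phi(y)=(\frac12-\xi)y$. So the left side vanishes. Multiplying the right side by $pt/2$ and expressing $g$ through $\Phi$ gives (2.3). ∎

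**Lemma 6.** All the functions $E_{h,c}$ extend holomorphically to a common neighbourhood of $\{|t|\le1\}\setminus\{\pm1\}$. On compact subsets of it, $|E_{h,c}|\le C^m$.

*Proof.* Put $\phi(s)=\frac12e^{-s/2}\mathbf 1_{s>0}$ and $\check f(s)=f(-s)$. On $L^1(0,\infty)$ define the symmetric bilinear map
$$B(f,g)=\phi*\Bigl[(1-p)\,f*g+p\,(f*\check g+\check f*g)\mathbf 1_{(0,\infty)}\Bigr].$$
Since $(\check f*g)(s)=(f*\check g)(-s)$, we have $\|B(f,g)\|_1\le\|f\|_1\|g\|_1$. The map $B$ is also bounded into $L^\infty$.

The function $(\frac12+\xi)W_t(\xi)-\frac t4$ is the Laplace transform of an integrable function on $(0,\infty)$. Inverting the Fourier transform in (2.3) and restricting to $s>0$ gives
$$F_t=\tfrac t2\bigl(\phi+B(F_t,F_t)\bigr).\tag{2.4}$$
The series $F_t=\frac t2\phi+\frac{t^3}8B(\phi,\phi)+\cdots$ has nonnegative coefficients of total mass at most $1$. So it is continuous on $|t|\le1$. Its first two coefficients are strictly positive functions, so $\|F_t\|_1<1$ when $|t|=1$ and $t^2\ne1$.

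At such a point the linearisation $\mathrm{Id}-tB(F_t,\cdot)$ of (2.4) is invertible. The holomorphic implicit function theorem continues $F_t$ in $L^1$, and then (2.4) continues it in $L^\infty$. Now use the first integral in (2.2). ∎

## 3. Solving the quadratic equation

Put $b=\theta\cot(\pi\theta/2)>0$, so that $(1-2p)b^2=\theta^2$. At $\theta=0$ all formulas are understood as limits. Let
$$u(\sigma)=\frac{\sinh\theta\sigma}{\theta\sinh\sigma},\qquad v(\sigma)=\frac{\cosh\theta\sigma-1}{\theta^2\sinh\sigma},$$
$$k(\sigma)=u-ibv=\frac{\cosh\bigl(\theta(\sigma+\frac{i\pi}2)\bigr)-\cos\frac{\pi\theta}2}{i\theta\sin\frac{\pi\theta}2\,\sinh\sigma}.\tag{3.1}$$
For $\ell>0$ write $\Pi f(\sigma)=\sum_{j\in\mathbb Z}f(\sigma+j\ell)$. Define
$$S=\Pi\frac1{\sinh},\qquad U=\Pi u,\qquad D=\Pi v,\qquad\varphi_\pm=\Pi\frac{e^{\pm\theta\sigma}}{\sinh\sigma}=S\pm\theta U+\theta^2D,$$
$$\Lambda=U(0),\qquad Y=U(\ell/2)/\Lambda,\qquad M=U''(0)/\Lambda^3 .$$
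The function $U$ is even, and $S$ and $D$ are odd.

The Fourier transform of $u$ at frequency $\lambda$ is $\pi\sin(\pi\theta)/[\theta(\cosh\pi\lambda+\cos\pi\theta)]$. Poisson summation gives
$$U(\sigma)=\frac{2\pi\sin\pi\theta}{\theta\ell}\sum_ja_je^{2\pi ij\sigma/\ell},\qquad z=e^{-2\pi^2/\ell}.\tag{3.2}$$
In particular $\Lambda>0$ and $|Y|<1$.

The shift $\sigma\mapsto\sigma+i\pi$ multiplies $S$ by $-1$ and $\varphi_\pm$ by $-e^{\pm i\pi\theta}$. So the function $S^2-\varphi_+\varphi_-=\theta^2(U^2-2SD-\theta^2D^2)$ has periods $\ell$ and $i\pi$. It is regular at $0$, hence constant. Evaluating at $\ell/2$, where $S=D=0$, gives
$$U^2-2SD-\theta^2D^2=\Lambda^2Y^2.\tag{3.3}$$

Let $\ell_*=\infty$ if $q\le4$. If $q>4$, write $\theta=i\eta$ and let $\ell_*=2\pi/\eta$. Then $\ell<\ell_*$ is equivalent to $z<z_*$.

**Proposition 7.** For $0<\ell<\ell_*$ we have $Y>0$. With $t=\sqrt{1-Y^2}$ and $\sigma$ real,
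$$t\,W_t(\xi)=1-\frac{U(\sigma)-ibD(\sigma)}\Lambda\qquad\text{at}\qquad\xi=\frac{S(\sigma)}{2ib\Lambda}.\tag{3.4}$$

*Proof.* Assume first that $U>0$ on $\mathbb R$. This is automatic for $q\le4$.

*The right side of (3.4) defines a function $tW^*(\xi)$.* The function $S$ has degree two on the torus $\mathbb C/(\ell\mathbb Z+2\pi i\mathbb Z)$. It is the quotient map for the involution $\sigma\mapsto-i\pi-\sigma$. It decreases from $+\infty$ to $-\infty$ on $(0,\ell)$. So the two circles $\mathrm{Im}\,\sigma\in\{0,-\pi\}$ form the full preimage of $\mathbb R\cup\{\infty\}$. Checking the sign near $0$, the cylinder $-\pi<\mathrm{Im}\,\sigma<0$ is the full preimage of $\{\mathrm{Re}\,\xi>0\}$.

By (3.1), $k$ is invariant under the involution. It is regular at $0$, hence also at $-i\pi$. So $\Pi k$ descends to the quotient. Thus $W^*$ is holomorphic near $\{\mathrm{Re}\,\xi\ge0\}\cup\{\infty\}$ and vanishes at $\infty$. On $i\mathbb R$ we have $W^*(-\xi)=\overline{W^*(\xi)}$ and $t\,\mathrm{Re}\,W^*<1$. The function $W_t$ has all these properties too.

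*$W^*$ solves (2.3).* With $tx=s_++s_-$ and $ty=s_+-s_-$, equation (2.3) reads
$$(1-s_+)^2+(1-2p)s_-^2-4\xi s_-=1-t^2.$$
For $1-s_+=U/\Lambda$ and $s_-=ibD/\Lambda$, this is (3.3).

*Uniqueness.* By (2.3), both $\xi W_t$ and $\xi W^*$ tend to $t/4$ at $\infty$. So $\Delta=W_t-W^*$ is $O(\xi^{-2})$. Subtracting the two copies of (2.3) gives $\mathrm{Re}(A\Delta)=0$ on $i\mathbb R$, where
$$A=\tfrac12+\xi-\tfrac{(1-p)t}4(W_t+W^*)-\tfrac{pt}4\,\overline{(W_t+W^*)} .$$
Since $\mathrm{Re}\,A>0$, the ratio $A/(1+\xi)$ avoids $(-\infty,0]$. Its principal argument is therefore real-analytic on the circle $i\mathbb R\cup\{\infty\}$.

Choose $\Theta$ holomorphic in the right half-plane and continuous up to this circle, with that argument as its imaginary part there. Then $e^\Theta(1+\xi)\Delta$ has zero real part on the circle, so it is constant. It vanishes at $\infty$, so $\Delta=0$.

*Positivity of $U$ for $q>4$.* By (3.2), $U>0$ for small $\ell$. Suppose $\ell_1<\ell_*$ is the first value at which $\min U=0$. For $\ell<\ell_1$, (3.4) and $F_t\ge0$ give
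$$U/\Lambda=1-t\,\mathrm{Re}\,W_t\ge1-tW_t(0)=Y .$$
Hence at $\ell=\ell_1$ we have $U(\ell/2)=0$, and so $\varphi_+(\ell/2)=0$.

The zeros of $S$ are simple and lie at $\ell/2+\ell\mathbb Z+i\pi\mathbb Z$. So $\varphi_+/S$ is a nonzero entire $\ell$-periodic function, and the shift by $i\pi$ multiplies it by $e^{-\pi\eta}$. Its Fourier expansion forces $e^{-\pi\eta}=e^{-2\pi^2j/\ell_1}$ for some integer $j$. Thus $\ell_1\in\ell_*\mathbb Z$, a contradiction. ∎

*Proof of Theorem 4.* Compare the coefficients of $\xi^{-2}$ in the even parts of (3.4). Using (2.1) and $\sigma\sim(2ib\Lambda\xi)^{-1}$, we get
$$\frac p4\,t^4G(t)=t^2+\frac M{b^2}.\tag{3.5}$$
Now insert (3.2) and use $\sin^2\pi\theta=(1-2p)/(1-p)^2$. ∎

## 4. Proof of Theorem 1

Put $\epsilon=1-t^2=Y^2$. The series defining $\Lambda$, $U(\ell/2)$ and $U''(0)$ are holomorphic for $\mathrm{Re}\,\ell>0$. In each case we solve for $\ell$ holomorphically on a *slit disc*, meaning $|\epsilon|$ small and $\epsilon\notin(-\infty,0]$. The solution lies in $(0,\ell_*)$ for $\epsilon>0$.

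By (3.5) and Lemma 6, $G$ is then $\Delta$-analytic as a function of $t^2$. So the transfer theorems of [FS, Chapter VI] apply.

**(a)** Put $X=e^{-\beta\ell}$ and $Z=e^{-\theta\ell}$. We have
$$\theta u(\sigma)=\frac{e^{-\beta\sigma}-e^{-(1+\theta)\sigma}}{1-e^{-2\sigma}} .$$
So $\Lambda$, $\epsilon$ and $M$ are convergent power series in $(X,Z)$. They begin
$$\Lambda=1+\tfrac2\theta X\bigl[1-Z^2+O(X)\bigr],\qquad\epsilon=\tfrac4{\theta^2}X\bigl[(1-Z)^2+O(X)\bigr],\tag{4.1}$$
$$M=-\tfrac{1-\theta^2}3+\tfrac4\theta X\bigl[\beta-(1+\theta)Z^2+O(X)\bigr].$$
Let $\delta=\theta^2\epsilon/4$, let $\omega$ be an independent variable, and substitute
$$X=\delta e^\rho,\qquad Z=\omega e^{\gamma\rho}.\tag{4.2}$$
The equation for $\epsilon$ becomes $e^\rho[(1-Z)^2+O(X)]=1$. By the implicit function theorem it has a holomorphic solution
$$\rho(\delta,\omega)=2\omega+O(|\delta|+|\omega|^2).$$
Taking $\omega=\delta^\gamma$ gives the required inverse $\ell=-(\log\delta+\rho)/\beta$.

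Thus $M$ is a constant plus $\delta$ times a convergent power series in $(\delta,\delta^\gamma)$. The coefficient of $\delta\cdot\delta^\gamma=\delta^{2\mu}$ is $8\beta/\theta$. The leading singular term of $G$ is therefore
$$\frac4{pb^2}\cdot\frac{8\beta}\theta\,\delta^{2\mu}=\frac{8(1-2p)}{p\gamma}\Bigl(\frac\theta2\Bigr)^{2\gamma}\epsilon^{2\mu}.$$
Termwise transfer proves (a).

**(b)** Here $u=\sigma/\sinh\sigma$ and $b=2/\pi$. As $\mathrm{Re}\,\ell\to\infty$ with $\mathrm{Im}\,\ell$ bounded,
$$\epsilon=4\ell^2e^{-\ell}\bigl(1+O(\ell e^{-\ell})\bigr),\qquad M=-\tfrac13+8(\ell-1)e^{-\ell}+O(\ell^2e^{-2\ell}).$$
The first equation reads $\ell=\log(1/\epsilon)+\log(4\ell^2)+O(\ell e^{-\ell})$. Contraction solves it on a slit disc, with $\ell\sim\log(1/\epsilon)$. Cauchy's estimates allow us to differentiate the expansions, giving
$$\frac{dM}{d\epsilon}=\frac2\ell+O(e^{-\ell}),\qquad\frac{d^2M}{d\epsilon^2}\sim\frac2{\epsilon\log^2(1/\epsilon)}.$$
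Transfer gives $[t^{2n}]M\sim2/(n^2\log^2n)$. Since $4/(pb^2)=2\pi^2$, this proves (b).

**(c)** Put $f=1/\sinh$ and $Q=e^{-\ell_*}$, so that $u=\eta^{-1}\sin(\eta\sigma)f$. At odd multiples of $\ell_*/2$ we have $u=0$ and $u'=-f$. At nonzero multiples of $\ell_*$ we have
$$u=0,\qquad u'=f,\qquad u''=2f',\qquad u'''=3f''-\eta^2f .$$
Also $u''(0)=-(1+\eta^2)/3$. Hence at $\ell=\ell_*$ we have $\Lambda=1$ and $Y=0$. Moreover, by Jacobi's identity,
$$\partial_\ell Y=-2\sum_{j\ge1\text{ odd}}\frac{jQ^{j/2}}{1-Q^j}=-\frac18\vartheta_2(Q^{1/2})^4 .$$
With sums over $j\ne0$ and functions evaluated at $j\ell_*$, we also get
$$\partial_\ell M=3\sum jf''+\Bigl(1-6\sum f'\Bigr)\sum jf .$$

Let $\mathsf E_2(Q)=1-24\sum_{j\ge1}jQ^j/(1-Q^j)$. The function $\mathsf e=2\mathsf E_2(Q^2)-\mathsf E_2(Q)$ is a modular form of weight 2 for $\Gamma_0(2)$. Expanding $f$ in exponentials gives
$$1-6\sum f'=\mathsf e,\qquad\sum jf=\frac{\mathsf e-\mathsf E_2}{12},\qquad3\sum jf''=\frac12Q\,\partial_Q\mathsf e .$$
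So
$$\partial_\ell M=\tfrac12\bigl(Q\partial_Q\mathsf e-\tfrac16\mathsf E_2\mathsf e\bigr)+\tfrac1{12}\mathsf e^2=16Q+O(Q^2).$$
The bracket is a Serre derivative, so this is a modular form of weight 4 for $\Gamma_0(2)$. Such forms with zero constant term are the multiples of $\vartheta_2(Q^{1/2})^8=256Q+\cdots$. Therefore $\partial_\ell M=\frac1{16}\vartheta_2(Q^{1/2})^8$.

Since $\partial_\ell Y<0$, both $\ell$ and $M$ are holomorphic functions of $Y=\sqrt\epsilon$ near $0$. Jacobi's transformation and product formulas give
$$\frac{dM}{dY}\Big|_{0}=-\frac12\vartheta_2(e^{-\pi/\eta})^4=-\frac{\eta^2}2\vartheta_4(z_*)^4=-\frac{\eta^2}2\prod_{j\ge1}\Bigl(\frac{1-z_*^j}{1+z_*^j}\Bigr)^4 .$$
Now use (3.5), the identity $\eta^2/b^2=2p-1$, and $[t^{2n}]\sqrt\epsilon=-(2\sqrt\pi)^{-1}n^{-3/2}(1+O(1/n))$. ∎

## 5. Proof of Theorem 2

Let $q<4$. By symmetry assume $h\ge c$. Constants $C,\kappa>0$ do not depend on $h,c,n$. Put $\bar V=c'm^{2\mu-1}$. Since $2\mu\alpha=\pi/2$ and $\alpha-\psi\asymp c'/m$, we have
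$$\cos(2\mu\psi)\asymp c'/m,\qquad V_\infty\asymp\bar V .$$
We prove one estimate that is sharp for $m=o(\sqrt n)$ and another for $m\asymp\sqrt n$. Both errors carry the factor $\bar V$, which gives uniformity at the boundary.

### 5.1. Two integral formulas

Following Proposition 7, put
$$T=S/\Lambda,\qquad x(\sigma)=t^{-1}\bigl(1-\Pi k(\sigma)/\Lambda\bigr),\qquad y(\sigma)=x(-\sigma),$$
$$\Psi=\tfrac12\Bigl[(1-x^{h'})(1-y^{c'})+(1-y^{h'})(1-x^{c'})\Bigr].$$
Primes on functions denote $\sigma$-derivatives. As $\sigma$ runs over $(0,\ell)$, the point $\xi=T/(2ib)$ runs up the imaginary axis.

Closing the contour to the right gives $\frac1{2\pi i}\,\mathrm{p.v.}\!\int x^{h'}d\xi=\frac t8\mathbf 1_{h=0}$. The same formula holds for $y^{c'}$ with $c$ in place of $h$. The function $\Psi$ is even and $\Psi(0)=1$. Symmetrising (2.2) and integrating by parts therefore gives
$$t^2E_{h,c}=2t(\mathbf 1_{h=0}+\mathbf 1_{c=0})+\frac8{\pi b}\int_0^{\ell/2}T\,\Psi'\,d\sigma.\tag{5.1}$$
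For $h\ge1$, subtracting $\int x^{h'}d\xi=0$ from (2.2) gives instead
$$t^2E_{h,c}=\frac4{\pi b}\int_0^\ell x^{h'}(1-y^{c'})\,T'\,d\sigma.\tag{5.2}$$
The integrands are holomorphic in the strip $0<\mathrm{Re}\,\sigma<\mathrm{Re}\,\ell$ and at the endpoints. With $\ell(\epsilon)$ from §4(a), both formulas continue $E_{h,c}$ to a slit disc independent of $h$ and $c$.

### 5.2. Bounds on polydiscs

For $\sigma>0$ put $R=e^{\beta\sigma}$. By (3.1),
$$k(\pm\sigma)\sim\frac{e^{\mp i\alpha}}{R\,\theta\cos\alpha}\qquad(\sigma\to\infty).\tag{5.3}$$
Letting $\ell\to\infty$ in (3.4) gives $x_0(\sigma)=1-k(\sigma)=W_1\bigl(1/(2ib\sinh\sigma)\bigr)$, which has modulus less than $1$. Together with (5.3) and $x_0(0)=0$, this gives
$$|1-k(\pm\sigma)|\le1-2\kappa/R\qquad(\sigma\ge0).$$

The terms of index $\pm j$, $j\ge1$, in the periodisations are linear combinations of
$$\frac{AB^d}{1-A^2B^2},\qquad d\in\{0,1,2\},\quad A=X^je^{\mp\beta\sigma},\quad B=Z^je^{\mp\theta\sigma}.$$
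For $S$ only $d=1$ occurs. Through (4.2) and $t=\sqrt{1-4\delta/\theta^2}$, we may thus regard $T,x,y$ as holomorphic functions of two *independent* variables $(\delta,\omega)$ on the polydisc
$$\mathcal D_\sigma=\bigl\{|\delta|\le\delta_0R^{-2},\ |\omega|\le(\delta_0R^{-2})^\gamma\bigr\}.$$
At $\delta=0$ they equal $1/\sinh\sigma$, $x_0$ and $\bar x_0$, whatever the value of $\omega$.

On $\mathcal D_\sigma$, the terms of nonzero index contribute $O(\delta_0/R)$ to $\Pi k$ and $O(R^{-2\mu})$ to $S$. The same bounds hold for their first two derivatives. Also $t$ and $\Lambda$ are $1+O(\delta_0R^{-2})$. Fixing $\delta_0$ small, we obtain on $\mathcal D_\sigma$
$$\begin{gathered}|x|\le\min(e^{-\kappa/R},C\sigma),\qquad|1-x|+|x'|+|x''|\le C/R,\\ |T|\le CR^{-2\mu}(1+\sigma^{-1}),\qquad|T'|\le CR^{-2\mu}(1+\sigma^{-2}).\end{gathered}\tag{5.4}$$
The bounds for $x$ also hold for $y$.

For $\epsilon$ in the slit disc, let $\sigma_0$ be the point where $|\delta|R^2=\delta_0/2$. We integrate along $[0,\sigma_0]$ and then along the *final segment* $[\sigma_0,\ell/2]$, which has bounded length. On the first part, $(\delta,\delta^\gamma)\in\mathcal D_\sigma$. On the final segment, the defining series give
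$$|1-x|+|1-y|+|x'|+|y'|\le C|\epsilon|^{1/2},\qquad|T|+|T'|\le C|\epsilon|^\mu.\tag{5.5}$$

### 5.3. A uniform singular expansion

By (5.4), on $\mathcal D_\sigma$ we have
$$|T\Psi'|\le C\,\mathfrak m(\sigma),\qquad\mathfrak m=c'R^{-1-2\mu}\min(1,h'/R).$$
For $\sigma\ge1$ this follows from $|1-x^j|+|(x^j)'|\le C\min(1,j/R)$ and the same bound for $y$. For $\sigma\le1$ it follows from $\Psi'(0)=0$ and $|\Psi''|\le C$.

Let $f_0,f_1,f_2$ be the Taylor coefficients of $1,\delta,\delta\omega$ in $T\Psi'$. No pure power of $\omega$ occurs. Fix $0<\nu<\min(\gamma,1-\mu)$ and put $\lambda=|\delta|R^2$. Cauchy's estimates give, for all $\sigma>0$,
$$|f_0|\le C\mathfrak m,\qquad|\delta f_1|\le C\mathfrak m\lambda,\qquad|\delta^{2\mu}f_2|\le C\mathfrak m\lambda^{2\mu}.$$
For $\sigma\le\sigma_0$ and $\omega=\delta^\gamma$ they also give
$$|T\Psi'-f_0-\delta f_1-\delta^{2\mu}f_2|\le C\mathfrak m\,(\lambda^2+\lambda^{1+2\gamma})\le C\mathfrak m\lambda^{2\mu+\nu}.$$
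For $\sigma\ge\sigma_0$, each of the three Taylor terms is itself at most $C\mathfrak m\lambda^{2\mu+\nu}$. Since $0<2\mu+2\nu-1<1$,
$$\int_0^\infty\mathfrak m\lambda^{2\mu+\nu}d\sigma\le Cc'|\epsilon|^{2\mu+\nu}\int_1^\infty R^{2\mu+2\nu-1}\min(1,h'/R)\frac{dR}R\le C\bar V|\epsilon|^{2\mu}(m^2|\epsilon|)^\nu .$$
The same computation with $\nu=0$ gives $\int(|f_0|+|f_1|+|f_2|)\,d\sigma\le C\bar V$.

By (5.5), the final segment contributes at most
$$Ch'c'|\epsilon|^{1+\mu}e^{Cm|\epsilon|^{1/2}}\le C\bar V|\epsilon|^{2\mu}(m^2|\epsilon|)^{1-\mu}e^{Cm|\epsilon|^{1/2}}.$$
Hence (5.1) becomes
$$t^2E_{h,c}=\mathcal P_{h,c}(t)+\frac{8\,\delta^{2\mu}}{\pi b}\int_0^\infty f_2\,d\sigma+O\Bigl(\bar V|\epsilon|^{2\mu}(m^2|\epsilon|)^\nu e^{Cm|\epsilon|^{1/2}}\Bigr),\tag{5.6}$$
where $\mathcal P_{h,c}$ is a quadratic polynomial with coefficients $O(\bar V)$.

We now compute $\int f_2$. Let a dot denote $\partial_\delta\partial_\omega$ at $(0,0)$. It acts as a derivation on our functions, because they do not depend on $\omega$ at $\delta=0$. By (4.2), we have $\dot X=2$, $(XZ)^{\displaystyle\cdot}=1$ and $(XZ^2)^{\displaystyle\cdot}=0$. Therefore
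$$\dot t=0,\qquad\dot\Lambda=\frac4\theta,\qquad\dot\varphi_\pm=\pm4e^{\mp\beta\sigma},\qquad\dot T=-4\sinh\sigma-\frac4{\theta\sinh\sigma}.$$
Define a second derivation by $\{f\}=\dot Tf'-T'\dot f$. Substitution gives $\{T\}=0$ and $\{\varphi_\pm/\Lambda\}=\pm4\beta e^{\pm\theta\sigma}$. Since $\varphi_\pm=S\pm\theta U+\theta^2D$, it follows that
$$\{x\}=-\frac{4\beta}\theta\chi,\qquad\{y\}=-\frac{4\beta}\theta\bar\chi .$$

Integrate $f_2=\dot T\Psi'+T\dot\Psi'$ by parts. The boundary term $T\dot\Psi$ is $O(\sigma)$ at $0$. At infinity it is $O(h'c'R^{2\mu-2})$, by Cauchy's estimate and the bound $|\Psi|\le Ch'c'R^{-2}$. Both vanish, so
$$\int_0^\infty f_2\,d\sigma=\int_0^\infty\{\Psi\}\,d\sigma=\frac{4\beta}\theta\,\mathrm{Re}\int_0^\infty\chi\Bigl[h'x_0^h(1-\bar x_0^{\,c'})+c'x_0^c(1-\bar x_0^{\,h'})\Bigr]d\sigma.\tag{5.7}$$

### 5.4. Extracting coefficients

Let $h+c\le L\sqrt n$ and $n\equiv h+c\pmod 2$. Apply Cauchy's formula on a symmetric contour that lies outside the unit circle except for notches at $\pm1$. The two notches contribute equally, by parity.

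Near $1$ write $t=e^{-\zeta/n}$. Take the notch $\mathcal H_n$ to consist of the arc $|\zeta|=1$, $|\arg\zeta|\le3\pi/4$, and the two rays $\arg\zeta=\pm3\pi/4$, $1\le|\zeta|\le\kappa n$. The rest of the contour is a fixed compact subset of $\{|t|>1\}$. On it, $|E_{h,c}|\le C^m$ by Lemma 6 and (5.6). So
$$P_n(h,c)=\frac1{\pi in}\int_{\mathcal H_n}E_{h,c}(e^{-\zeta/n})\,e^\zeta\,d\zeta+O(e^{-\kappa n}).\tag{5.8}$$

Insert (5.6), with $\epsilon=(2\zeta/n)(1+O(\zeta/n))$. The term $t^{-2}\mathcal P_{h,c}(t)$ is entire in $\zeta$, so its contribution is exponentially small. The factor $e^{Cm|\epsilon|^{1/2}}$ is at most $e^{C|\zeta|^{1/2}}$, which the decay of $e^\zeta$ dominates. By Hankel's formula, $\delta^{2\mu}$ contributes
$$\frac{2(\theta^2/2)^{2\mu}}{\Gamma(-2\mu)}\,n^{-1-2\mu}\bigl(1+O(1/n)\bigr).$$
Using (5.7) and $b=\theta/\sqrt{1-2p}$, we conclude that
$$n^{1+2\mu}P_n(h,c)=V(h,c)+O\bigl(\bar V\,(m^2/n)^\nu\bigr).\tag{5.9}$$

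### 5.5. Endpoints at distance of order $\sqrt n$

Take any sequence with $n\to\infty$, $n\equiv h+c\pmod2$ and $m\asymp\sqrt n$. We allow $c$ to be bounded. We claim that
$$n^{1+2\mu}P_n(h,c)=V_\infty(h,c)\,e^{-r^2/(2n)}+o(\bar V).\tag{5.10}$$

Fold (5.2) onto $[0,\ell/2]$ using $\sigma\mapsto\ell-\sigma$, which exchanges $x$ and $y$. On $[0,\sigma_0]$, (5.4) bounds the integrand by
$$Cc'R^{-1-2\mu}e^{-\kappa h'/R}.$$
Here two factors of $x$ or $y$ absorb the pole of $T'$. On the final segment, (5.5) bounds the integrand by $Cc'|\epsilon|^{\mu+1/2}e^{Cm|\epsilon|^{1/2}}$. Hence
$$|E_{h,c}(e^{-\zeta/n})|\le Cc'n^{-\mu-1/2}e^{C|\zeta|^{1/2}}\qquad\bigl(\zeta\notin(-\infty,0],\ |\zeta|\le\kappa n\bigr).\tag{5.11}$$

Now fix a real $\zeta>0$, put $\tau=2\zeta/n\sim\epsilon$, and write $\sigma=\ell/2+s$. For fixed $s$, the terms $j=0,-1$ dominate the periodisations. By (5.3) and (4.1),
$$1-x\sim\sqrt\tau\,\frac{\cosh(\beta s+i\alpha)}{\cos\alpha},\qquad y=\bar x,\qquad T'\sim-4\Bigl(\frac\theta2\Bigr)^{2\mu}\tau^\mu\cosh s .$$
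By the bounds above, the integrand of (5.2) divided by $c'n^{-\mu-1/2}$ is dominated by $C\exp(2|s|-\kappa e^{\beta|s|})$. Also
$$h'\cosh(\beta s+i\alpha)+c'\cosh(\beta s-i\alpha)=r\cos\alpha\,\cosh(\beta s+i\psi).$$
By dominated convergence, $E_{h,c}$ equals, up to an error $o(c'n^{-\mu-1/2})$,
$$\frac{16}{\pi b}\Bigl(\frac\theta2\Bigr)^{2\mu}\tau^\mu\int_{\mathbb R}\Bigl(e^{-r\sqrt\tau\cosh(\beta s+i\psi)}-e^{-h'\sqrt\tau\cosh(\beta s+i\alpha)/\cos\alpha}\Bigr)\cosh s\,ds .$$

For $a>0$ and $|\psi|<\pi/2$, a contour shift in the standard integral for the Bessel function $K_{2\mu}$ gives
$$\int_{\mathbb R}e^{-a\cosh(\beta s+i\psi)}\cosh s\,ds=4\mu\cos(2\mu\psi)K_{2\mu}(a).$$
This vanishes at $\psi=\alpha$, so the second exponential contributes nothing. Thus
$$E_{h,c}(e^{-\zeta/n})=C_1\cos(2\mu\psi)\,\tau^\mu K_{2\mu}(r\sqrt\tau)+o(c'n^{-\mu-1/2}).\tag{5.12}$$

The main term of (5.12) is holomorphic in the slit $\zeta$-plane and also satisfies the bound (5.11). By Vitali's theorem, (5.12) holds locally uniformly there. By (5.11) and dominated convergence, we may insert it in (5.8). Laplace inversion of
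$$\int_0^\infty e^{-\tau s/2}s^{-1-2\mu}e^{-r^2/(2s)}\,ds=2r^{-2\mu}\tau^\mu K_{2\mu}(r\sqrt\tau)$$
then gives (5.10).

### 5.6. Conclusion

Take any sequence $(h,c)$ with $m\to\infty$. Fix $a\in(0,1)$ and choose $n\sim m^2/a$ of the right parity. Comparing (5.9) and (5.10) gives
$$\limsup\frac{|V-V_\infty|}{\bar V}\le Ca^\nu .$$
Letting $a\to0$ proves $V\sim V_\infty$.

Appending $\mathsf h^h\mathsf c^c$ to a word with empty reduction shows that $P_n(h,c)\ge4^{-h-c}P_{n-h-c}(0,0)$. By (5.9) and Theorem 1(a), $V(h,c)\ge4^{-h-c}V(0,0)>0$. Hence $V\asymp\bar V$ for all $h\ge c\ge0$.

Finally, any sequence $(n,h,c)$ allowed in Theorem 2 has a subsequence along which $m/\sqrt n$ converges. If the limit is zero, the theorem's formula follows from (5.9). Otherwise it follows from (5.10). This proves the uniform statement. ∎

*Proof of Corollary 3.* By [GMS] (in the form quoted in [GS2] as Theorem A.1), the rescaled walk conditioned on having no unmatched order up to time $n$ converges in law. In particular, $(h+c)/\sqrt n$ is tight under this conditioning. We may therefore sum Theorem 2 over $h+c\le L\sqrt n$, let $n\to\infty$, and then let $L\to\infty$.

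The points $re^{i\psi}$ with $h+c$ of given parity lie on a lattice with cell area $4/\sqrt{1-2p}$. Hence
$$\psi_0(n)\longrightarrow\frac{C_1\sqrt{1-2p}}4\int_0^\infty r^{2\mu+1}e^{-r^2/2}dr\int_{-\alpha}^\alpha\cos(2\mu\psi)\,d\psi=\frac{C_1\sqrt{1-2p}}{4\mu}\,2^\mu\,\Gamma(\mu+1),$$
which is the stated constant. ∎
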